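\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\title{On measures strongly log-concave half of the time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Throughout, $d\mu(x)=e^{-V(x)}dx$ is a probability measure on $\R^n$ with a smooth convex potential $V$. We write $K$ for its covariance matrix and $c_P(\mu)$ for its Poincar\'e constant, the least $c$ such that
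$$\Var_\mu(f)\le c^2\,\E_\mu\abs{\nabla f}^2$$
for every locally Lipschitz $f$. The basic local-to-global principle for such measures is the Bakry-\'Emery criterion \cite{BE}:
\begin{equation}\label{eq:BE}
\nabla^2V\ge\lambda I\quad\Longrightarrow\quad c_P(\mu)^2\le 1/\lambda .
\end{equation}
It sees only the flattest direction at the flattest point, however large the curvature may be elsewhere.

A global counterpart is the KLS conjecture \cite{KLS}. Let $\Psi_n$ be the least constant such that $c_P(\mu)\le\Psi_n\norm{K}_{op}^{1/2}$ for all log-concave $\mu$ on $\R^n$. After a long line of work based on Eldan's stochastic localization \cite{Eldan,LV,Chen,KL,Klartag}, it was shown in the recent preprints \cite{SZ,BKL,BK} that
\begin{equation}\label{eq:KLS}
\Psi:=\sup_n\Psi_n<\infty .
\end{equation}
A short proof that $\Psi^2\le161$ is given in \cite[Theorem 1]{Milman}.

Bizeul \cite{Bizeul} extended \eqref{eq:BE} to potentials with flat directions. He proved that if $\nabla^2V\ge\eta P_E$, where $P_E$ is the orthogonal projection onto a subspace $E$ of codimension $k\ge2$, then
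\begin{equation}\label{eq:Bizeul}
c_P(\mu)\le C\max\left(\eta^{-1/2},\ \norm{Q}_{op}^{1/2}\,\Psi_k\sqrt{\log k}\right),\qquad Q=P_{E^\perp}KP_{E^\perp},
\end{equation}
with $C$ universal. There the flat directions are the same at every point.

We ask what happens when they move, and each fixed direction is curved only part of the time. We say that $\mu$ is \emph{$(\eta,\delta)$-curved on $E$} if there is a measurable field of symmetric matrices $0\le P(x)\le I$ such that
\begin{equation}\label{eq:H}
\nabla^2V(x)\ge\eta P(x)\quad(x\in\R^n),\qquad\qquad \int\ip{P(x)e,e}\,d\mu(x)\ge\delta\abs{e}^2\quad(e\in E).
\end{equation}
Here $\eta>0$ and $0<\delta\le1$. One may think of $P(x)$ as the projection onto a subspace depending arbitrarily on $x$. The setting of \cite{Bizeul} corresponds to $\delta=1$. With $Q$ as in \eqref{eq:Bizeul}, put
$$\rho=\max\left(1/\eta,\ \norm{Q}_{op}\right).$$

Our main theorem determines exactly for which $\delta$ condition \eqref{eq:H} improves on the order of the Bakry-\'Emery bound, uniformly in the dimension. It does so if and only if $\delta\ge1/2$.

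\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[(i)]
\item There is a universal function $\varepsilon$, with $\varepsilon(r)\to0$ as $r\to0$, such that the following holds in every dimension. If $\nabla^2V\ge\lambda I$ with $\lambda>0$ and $\mu$ is $(\eta,\frac12)$-curved on a subspace $E$, then
$$c_P(\mu)^2\le\frac{\varepsilon(\lambda\rho)}{\lambda}.$$
\item For every $\delta<\frac12$ there is $c_\delta>0$ with the following property. For all $0<\lambda\le\eta/3$ there are a dimension $n$ and a measure $\mu$, $(\eta,\delta)$-curved on the whole of $\R^n$, such that $\lambda I\le\nabla^2V\le\eta I$ and
$$c_P(\mu)^2\ge\norm{K}_{op}\ge\frac{c_\delta}{\lambda}.$$
\end{enumerate}
\end{theorem}

Thus an arbitrarily large curvature, present in every direction $49\%$ of the time, may gain no more than a constant factor over \eqref{eq:BE}. Theorem \ref{thm:main} does not use \eqref{eq:KLS}. When $\delta$ is close to $1$, a short argument based on \eqref{eq:KLS} removes $\lambda$ altogether.

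\begin{prop}\label{prop:KLS}
If $\mu$ is $(\eta,\delta)$-curved on $E$ with $\delta>1-\Psi^{-2}$, then
$$c_P(\mu)\le\frac{\Psi}{1-\Psi\sqrt{1-\delta}}\left(\eta^{-1/2}+\norm{Q}_{op}^{1/2}\right).$$
\end{prop}

The Fisher information matrix $\int\nabla V\otimes\nabla V\,d\mu$ equals $\int\nabla^2V\,d\mu$. Taking $E=\R^n$, $\eta=1$ and $P=\nabla^2V$, we therefore obtain the following.

\begin{coro}\label{coro:fisher}
Let $\Gamma(\delta,\kappa)$ be the supremum of $c_P(\mu)^2$ over all dimensions and all $\mu$ such that $\kappa^{-1}I\le\nabla^2V\le I$ and the Fisher information matrix is at least $\delta I$. As $\kappa\to\infty$,
$$c_\delta\kappa\le\Gamma(\delta,\kappa)\le\kappa\ \text{ if }\delta<\tfrac12,\qquad \Gamma(\delta,\kappa)=o(\kappa)\ \text{ if }\delta\ge\tfrac12,\qquad\Gamma(\delta,\kappa)=O(1)\ \text{ if }\delta>1-\Psi^{-2}.$$
\end{coro}

\begin{remark}
The usual averaged forms of \eqref{eq:BE} do not give \textit{(i)}. Veysseire's bound \cite{Veysseire} involves the harmonic mean of the least eigenvalue of $\nabla^2V$, about which \eqref{eq:H} says nothing. The Brascamp-Lieb inequality involves $\int(\nabla^2V)^{-1}d\mu$, which \eqref{eq:H} bounds only by a quantity of order $(1-\delta)/\lambda$.
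\end{remark}

\begin{remark}
Proposition \ref{prop:KLS} contains \eqref{eq:Bizeul}, without the logarithm. It also covers the case where $P(x)$ is the projection onto a moving subspace of codimension $k$. Indeed $I-\int P\,d\mu$ then has trace $k$, so \eqref{eq:H} holds with $\delta=1-1/(4\Psi^2)$ on one of its spectral subspaces, of codimension at most $4\Psi^2k$.
\end{remark}

\begin{remark}
Two points are left open. Our proof of \textit{(i)} uses compactness, and we give no rate for $\varepsilon$. Also, we do not know whether $\Gamma(\delta,\kappa)$ is bounded for $\frac12\le\delta\le1-\Psi^{-2}$.
\end{remark}

Here is where the number $1/2$ comes from. Conditioning on the sum of two independent samples bounds the variance in terms of the sum of the Hessians at two independent points. We show that convexity forces the very curved parts of these two Hessians to be asymptotically free, in the sense of free probability. Finally, two free projections whose means are at least $1/2$ have no common kernel.

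The freeness is proved in two steps. In Section \ref{sec:loc} we replace $P$ by a field which varies very slowly in each single direction. For this we differentiate stochastic localization in its starting point, as in the parallel coupling of Klartag and Lehec \cite{KLthin}. The outcome is akin to the concentration of log-eigenvalues of Klartag and Kolesnikov \cite{KK}. In Section \ref{sec:free} we show that such fields are asymptotically free. This is a nonlinear variant of the intrinsic freeness of Bandeira, Boedihardjo and van Handel \cite{BBvH}, from whom we take the idea of bounding crossings by a Hilbert-Schmidt parameter. The examples in \textit{(ii)} iterate the suspension construction of Bizeul, Klartag and Lehec \cite{BKL}.

\begin{lemma}\label{lem:reduction}
To prove Theorem \ref{thm:main} (i), it suffices to show that $\norm{K}_{op}\to0$ along every sequence of measures satisfying its hypotheses with $\lambda=1$ and $\rho\to0$.
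\end{lemma}
\begin{proof}
Dilating $\mu$ by $\sqrt\lambda$ turns $(\lambda,\rho,c_P^2)$ into $(1,\lambda\rho,\lambda c_P^2)$. We may thus define $\varepsilon(r)\le1$ as the supremum of $c_P(\mu)^2$ over the measures satisfying the hypotheses with $\lambda=1$ and $\rho\le r$. Klartag's improved Lichnerowicz inequality \cite[Theorem 1.3]{Klartag} states that $c_P(\mu)^2\le\norm{K}_{op}^{1/2}$ whenever $\nabla^2V\ge I$, and the lemma follows.
\end{proof}

We shall make repeated use of the Brascamp-Lieb inequality \cite{BL} for linear functions: $K\le\int(\nabla^2V)^{-1}d\mu$ if $\nabla^2V>0$. It has the following two-point version. The conditioning in its proof is familiar from the study of entropy jumps \cite{BBN}.

\begin{lemma}\label{lem:twopoint}
Assume $\nabla^2V>0$ and let $Z,Z'$ be independent with density $e^{-V}$. Then
$$\Cov(Z)\le2\,\E\left(\nabla^2V(Z)+\nabla^2V(Z')\right)^{-1}.$$
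\end{lemma}
\begin{proof}
By symmetry $\E[Z\mid Z+Z']=(Z+Z')/2$, so $\E\,\Cov(Z\mid Z+Z')=\frac12\Cov(Z)$. Given $Z+Z'=u$, the vector $Z$ has potential $V(z)+V(u-z)$ up to a constant. Apply the Brascamp-Lieb inequality to this conditional law and average over $u$.
\end{proof}

\section{Stochastic localization over many scales}\label{sec:loc}

In this section $\nabla^2V\ge I$, and $\mu$ is $(\eta,\frac12)$-curved on $E$. For $t>0$ and $y\in\R^n$, let
$$d\mu_{t,y}(x)=\frac{1}{\mathcal Z(t,y)}\,e^{\ip{y,x}-t\abs{x}^2/2}\,d\mu(x)$$
be the tilted probability measure. Denote its barycenter by $a(t,y)$ and its covariance matrix by $A(t,y)=\nabla_ya(t,y)$, and set
$$R(t,y)=I-tA(t,y).$$
Since $0\le A\le I/(1+t)$, we have $I/(1+t)\le R\le I$. We write $\partial_w$ for the derivative in the direction $w$ and $\partial_i$ for the coordinate derivatives. The tensor $\nabla_yA$ is the third cumulant of $\mu_{t,y}$. It is symmetric, and it is bounded by a constant depending only on $n$.

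We recall some standard facts, see \cite{Eldan,LV,KL}. Let $X\sim\mu$, let $(B_t)$ be an independent Brownian motion, and let $\theta_t=tX+B_t$. The law of $X$ given $(\theta_r)_{r\le t}$ is $\mu_{t,\theta_t}$, and $(\theta_t)$ is a Markov process solving
\begin{equation}\label{eq:sde}
d\theta_t=a(t,\theta_t)\,dt+dW_t
\end{equation}
for a Brownian motion $W$. Along any solution of \eqref{eq:sde}, a subscript $t$ means evaluation at $(t,\theta_t)$. One has $dA_t=\sum_i(\partial_iA)_t\,dW^i_t-A_t^2\,dt$, and hence
\begin{equation}\label{eq:dR}
dR_t=-t\sum_i(\partial_iA)_t\,dW_t^i-A_tR_t\,dt .
\end{equation}
As $A_tR_t\ge0$, the matrix $R_t$ is a supermartingale. Lastly, the density of $\theta_s/s$ is proportional to $e^{-s\abs{z}^2/2}\mathcal Z(s,sz)$, so its potential $V_s$ satisfies
\begin{equation}\label{eq:hessian}
\nabla^2V_s(z)=sR(s,sz).
\end{equation}

Hypothesis \eqref{eq:H} enters the proof of \textit{(i)} only through the next lemma.

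\begin{lemma}\label{lem:mean}
For all $t>0$, $\ \E R_t\ge(\frac12-2t\rho)I$.
\end{lemma}
\begin{proof}
For $p\in[0,1]$, convexity gives $\frac{t}{\eta p+t}\le1-\frac{\eta}{\eta+t}p$. By the Brascamp-Lieb inequality for $\mu_{t,\theta_t}$,
$$t\,\E A_t\le t\int(\eta P+tI)^{-1}d\mu\le I-\frac{\eta}{\eta+t}\int P\,d\mu .$$
So the compression of $t\,\E A_t$ to $E$ has norm at most $\frac12+t/\eta$. Since $\E A_t\le K$, its compression to $E^\perp$ has norm at most $t\norm{Q}_{op}$. The norm of a positive semi-definite matrix is at most the sum of the norms of these two compressions.
\end{proof}

Fix $s\ge1$, and let $(\theta_t^y)_{t\ge s}$ be the solution of \eqref{eq:sde} with $\theta^y_s=y$, the Brownian motion being the same for all $y$. The noise is additive, so $\theta_t^y$ is differentiable in $y$. Its derivative $w_t$ in the direction $w$ solves
$$\frac{d}{dt}w_t=A_tw_t,\qquad w_s=w .$$
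In particular $\abs{w_t}\le t\abs{w}/s$. All the integrands below are therefore bounded on bounded time intervals. The following estimate says that moving the starting point affects $R_t$ at only a few scales.

\begin{lemma}\label{lem:square}
For all $y,w\in\R^n$ and $T>s$,
$$\int_s^T\E\,\norm[\big]{\partial_w\big[R(t,\theta_t^y)\big]}_{HS}^2\,\frac{dt}{t}\le\frac{\abs{w}^2}{s}.$$
\end{lemma}
\begin{proof}
Put $D_t=\partial_w[R(t,\theta^y_t)]=-t(\partial_{w_t}A)_t$. We use \eqref{eq:dR}, the symmetry of $\nabla_yA$, and the fact that $A_t$ and $R_t$ commute. This gives
$$d(R_tw_t)=D_t\,dW_t-A_tR_tw_t\,dt+R_tA_tw_t\,dt=D_t\,dW_t .$$
Thus $R_tw_t$ is a martingale, and $h(t)=\E\abs{R_tw_t}^2$ satisfies $h'(t)=\E\norm{D_t}_{HS}^2$.

Let $q(t)=\E\ip{R_tw_t,w_t/t}$. Since $\frac{d}{dt}(w_t/t)=-R_tw_t/t^2$, we get $q'(t)=-h(t)/t^2$. Since $R_t^2\le R_t$, we also have $h(t)/t\le q(t)$. Integrating by parts,
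$$\int_s^Th'(t)\frac{dt}{t}\le\frac{h(T)}{T}+\int_s^T\frac{h(t)}{t^2}\,dt\le q(T)+\big(q(s)-q(T)\big)\le\frac{\abs{w}^2}{s}.\qedhere$$
\end{proof}

Averaging over many scales now yields a minorant of $R(s,\cdot)$ which is almost constant in each direction.

\begin{prop}\label{prop:rigid}
Suppose that $T=\rho^{-1/2}>2s$. Let $L=\log(T/2s)$ and
$$M(y)=\frac1L\int_{2s}^T\E\,R(t,\theta_t^y)\,\frac{dt}{t}.$$
Then, for all $y,w\in\R^n$,
\begin{enumerate}[(a)]
\item $0\le M(y)\le R(s,y)$ and $\E M(\theta_s)\ge(\frac12-2\sqrt\rho)I$;
\item $\norm{\partial_wM(y)}_{HS}^2\le\abs{w}^2/(sL)$;
\item $\sum_i(\partial_iM(y))^2\le(2/s)I$.
\end{enumerate}
\end{prop}
\begin{proof}
Item (a) follows from the supermartingale property, the Markov property and Lemma \ref{lem:mean}. Item (b) follows from Jensen's inequality and Lemma \ref{lem:square}.

For (c), the Markov property gives $M(y)=\E\,\widetilde M(\theta^y_{2s})$ for some field $0\le\widetilde M\le I$. The vector $\theta^y_{2s}$ has the law of $y+sX_y+\sqrt s\,G$, where $X_y\sim\mu_{s,y}$ and $G$ is an independent standard Gaussian vector. Its density at $z$ is
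$$(2\pi s)^{-n/2}\,e^{-\abs{z-y}^2/(2s)}\,\frac{\mathcal Z(2s,z)}{\mathcal Z(s,y)}.$$
Hence $\partial_iM(y)=\E[\zeta_i\widetilde M(\theta^y_{2s})]$, where $\zeta=(\theta_{2s}^y-y)/s-a(s,y)$. This vector is centered, with covariance $A(s,y)+I/s\le2I/s$. Therefore $\abs{\E\,\phi\zeta}^2\le\frac2s\E\phi^2$ for every real random variable $\phi$. Applying this to each coordinate of $\widetilde M(\theta_{2s}^y)e$ and summing, we find $\sum_i\abs{\partial_iM(y)e}^2\le\frac2s\abs{e}^2$ for all $e$.
\end{proof}

\section{Control of alternating products}\label{sec:free}

We say that a Lipschitz map $F:\R^n\to\R^{n\times n}$ is \emph{$(\Lambda,\beta)$-regular} if, almost everywhere and for all $w$,
$$\norm{F}_{op}\le\Lambda,\qquad\sum_i(\partial_iF)^T\partial_iF\le\Lambda^2I,\qquad\sum_i\partial_iF(\partial_iF)^T\le\Lambda^2I,\qquad\norm{\partial_wF}_{HS}\le\beta\abs{w}.$$
A constant matrix $C$ is $(\norm{C}_{op},0)$-regular. Transposition preserves regularity. The sum of two $(\Lambda,\beta)$-regular maps is $(2\Lambda,2\beta)$-regular, and their product is $(2\Lambda^2,2\Lambda\beta)$-regular.

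Let $G,G'$ be independent standard Gaussian vectors in $\R^n$. We write $G_i=G$ for odd $i$ and $G_i=G'$ for even $i$.

\begin{prop}\label{prop:free}
Fix $m\ge1$ and $\Lambda\ge1$. Let $F_1,\dots,F_m$ be $(\Lambda,\beta)$-regular, with $\E F_i(G)=0$. Then
$$\norm[\big]{\E\,F_1(G_1)F_2(G_2)\cdots F_m(G_m)}_{op}\longrightarrow0\qquad\text{as }\beta\to0,$$
uniformly in $n$ and in $F_1,\dots,F_m$.
\end{prop}

We first bound the derivatives of the smoothed map $F^\tau(z)=\E F(z+\sqrt\tau G)$, for $0<\tau\le1$. The tensor $\nabla^dF^\tau(z)$ has two matrix indices and $d$ derivative indices. Any splitting of these $d+2$ indices into two groups turns it into a matrix, called a \emph{flattening}.

\begin{lemma}\label{lem:flat}
Let $F$ be $(\Lambda,\beta)$-regular. The operator norm of a flattening of $\nabla^dF^\tau(z)$ is at most
\begin{enumerate}[(a)]
\item $\Lambda\,(2/\tau)^{d/2}\sqrt{d!}$, if the two matrix indices lie in different groups;
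\item $\beta\,(2/\tau)^{d/2}\sqrt{d!}$, if they lie in the same group and the other group is not empty.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F^\tau(z)=\E F(Y)$, where $Y=z+\sqrt{\tau/2}\,(G+G')$. Let $h_j(x)=(-1)^je^{\abs{x}^2/2}\nabla^je^{-\abs{x}^2/2}$ be the Hermite tensor of order $j$. Given a Euclidean space $\mathcal H$ and $u\in\mathcal H\otimes(\R^n)^{\otimes j}$, let $u(x)\in\mathcal H$ be the contraction of $u$ with $h_j(x)$. Then $\E\abs{u(G)}^2\le j!\,\abs{u}^2$. Suppose the two groups contain $j$ and $l$ derivative indices, so that $j+l=d$.

In case (a), test the tensor against $u\in\R^n\otimes(\R^n)^{\otimes j}$ and $v\in\R^n\otimes(\R^n)^{\otimes l}$. Integrate by parts $j$ times in $G$ and $l$ times in $G'$. The result is
$$(2/\tau)^{d/2}\,\E\ip{u(G),F(Y)v(G')}\le\Lambda(2/\tau)^{d/2}\sqrt{j!\,l!}\,\abs{u}\abs{v}.$$

In case (b), we may assume that the group without matrix indices has $j\ge1$ elements. Test against $u\in\R^n\otimes(\R^n)^{\otimes(j-1)}$ and $v\in\R^{n\times n}\otimes(\R^n)^{\otimes l}$, and leave one derivative on $F$. The result is
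$$(2/\tau)^{(d-1)/2}\,\E\ip{\partial_{u(G)}F(Y),v(G')}_{HS}\le\beta(2/\tau)^{(d-1)/2}\sqrt{(j-1)!\,l!}\,\abs{u}\abs{v}.\qedhere$$
\end{proof}

We combine these bounds by the following principle. Consider a multigraph without loops, with a tensor at each vertex having one index for each incident edge. Its \emph{value} is the number obtained by multiplying the tensors and summing over the indices of all edges. Choose any total order of the vertices, and flatten each tensor by separating the edges that go to earlier vertices from those that go to later ones. Then
\begin{equation}\label{eq:network}
\abs{\text{value}}\le\text{the product of the operator norms of these flattenings}.
\end{equation}
Indeed, the value is the composition, in the chosen order, of the flattenings tensored with identity maps.

\begin{proof}[Proof of Proposition \ref{prop:free}]
The Ornstein-Uhlenbeck semigroup preserves the hypotheses. By approximation, we may thus assume that the $F_i$ have bounded derivatives of all orders. Fix unit vectors $e,e'$, and let $H_1,\dots,H_m$ be further independent standard Gaussian vectors. For $r\in[0,1]$, put
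$$\phi(z_1,\dots,z_m)=\ip{e,F_1(z_1)\cdots F_m(z_m)e'},\qquad f(r)=\E\,\phi\big((\sqrt r\,G_i+\sqrt{1-r}\,H_i)_{i\le m}\big).$$
We must show that $f(1)$ is small.

Call $\{i,j\}\subset\{1,\dots,m\}$ a \emph{chord} if $i\ne j$ have the same parity. By the Gaussian interpolation formula, $f^{(k)}(r)$ is obtained from $f(r)$ by replacing $\phi$ with $\mathcal D^k\phi$, where $\mathcal D=\sum_{\text{chords}}\nabla_{z_i}\cdot\nabla_{z_j}$. Expanding $\mathcal D^k$ gives at most $m^{2k}$ terms, one for each $k$-tuple of chords.

Given $(G,G')$, the expectation of such a term is the value of a multigraph. This multigraph is the path $0,1,\dots,m+1$ together with the $k$ chords. Its end vertices carry $e$ and $e'$. Vertex $i$ carries $\nabla^{d_i}F_i^{1-r}(\sqrt r\,G_i)$, where $d_i$ is the number of chords at $i$. The edges of the path correspond to matrix indices, and the chords to derivative indices.

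\smallskip
\emph{Bounds for all $r$.} Apply \eqref{eq:network} with the natural order, and use Lemma \ref{lem:flat} (a). We have $\sum d_i=2k$, so $\prod d_i!\le(2k)!\le4^kk!^2$. Hence
\begin{equation}\label{eq:analytic}
\abs{f^{(k)}(r)}\le\Lambda^m\,k!\left(\frac{4m^2}{1-r}\right)^k,\qquad0\le r<1 .
\end{equation}
When $k=1$, the flattenings at the two ends of the chord have norm at most $\Lambda$, by the second and third conditions of regularity. Therefore
\begin{equation}\label{eq:lip}
\abs{f'(r)}\le m^2\Lambda^m .
\end{equation}

\smallskip
\emph{Bounds at $r=0$.} If some vertex $i\in\{1,\dots,m\}$ meets no chord, it carries $\E F_i(G)=0$, and the term vanishes. Otherwise, let $\{i,j\}$ be a shortest chord of the tuple, with $i<j$. The vertex $i+1$ lies strictly between $i$ and $j$, and it meets some chord. The other end of that chord is not $i$ or $j$, by parity. It is not between them either, by minimality. So two chords cross: there are $a<b<c<d$ such that $\{a,c\}$ and $\{b,d\}$ belong to the tuple.

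We now apply \eqref{eq:network} with the order
$$0,1,\dots,b-1,\qquad c,c-1,\dots,b,\qquad c+1,\dots,m+1 .$$
Both path neighbours of $c$ come after $c$, while $a$ comes before it. Both path neighbours of $b$ come before $b$, while $d$ comes after it. Thus Lemma \ref{lem:flat} (b) applies at $b$ and at $c$. Every other vertex of $\{1,\dots,m\}$ has one path neighbour before it and one after it, so Lemma \ref{lem:flat} (a) applies there. We conclude that
\begin{equation}\label{eq:taylor}
\abs{f^{(k)}(0)}\le\beta^2\Lambda^m\,k!\,(4m^2)^k,\qquad k\ge0 .
\end{equation}

\smallskip
\emph{Conclusion.} Take any sequence of data $(n,F_i,e,e')$ with $\beta\to0$. By \eqref{eq:analytic}, \eqref{eq:lip} and the Arzel\`a-Ascoli theorem, a subsequence of the corresponding functions $f$ converges uniformly on $[0,1]$, and all its derivatives converge locally uniformly on $[0,1)$. The limit satisfies \eqref{eq:analytic}, so it is real analytic on $[0,1)$. By \eqref{eq:taylor} its Taylor series at $0$ vanishes. It is therefore zero on $[0,1)$, and at $1$ by continuity. As the sequence was arbitrary, the proposition follows.
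\end{proof}

\section{Proof of the main theorem}

\subsection*{Proof of (i)}

Consider a sequence of measures as in Lemma \ref{lem:reduction}, and for each of them a unit vector $e$ with $\ip{Ke,e}=\norm{K}_{op}$. Fix $s\ge1$ and an integer $m\ge1$. Until the last line, limits are taken along the sequence, so that $\rho\to0$ and $L\to\infty$.

Let $Z=\theta_s/s$, whose covariance is $K+I/s$. By \eqref{eq:hessian}, $\nabla^2V_s\ge I/2$. Caffarelli's contraction theorem \cite{Caffarelli} then provides a $\sqrt2$-Lipschitz map $\Phi$ such that $\Phi(G)$ has the law of $Z$. With $M$ as in Proposition \ref{prop:rigid}, define
$$N(x)=M(s\Phi(x)),\qquad\bar N=\E N(G),\qquad H=\nabla^2V_s(\Phi(G))+\nabla^2V_s(\Phi(G')).$$
By that proposition, $N$ is $(2\sqrt s,\sqrt{2s/L})$-regular, $0\le N\le I$, and $\bar N\ge(\frac12-o(1))I$. We may assume $\norm{\bar N^{-1}}_{op}\le3$. Moreover $H\ge I$, and $H\ge sN(G_k)\ge sN(G_k)^2$ for every $k$. Thus
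\begin{equation}\label{eq:Hbounds}
\norm{H^{-1/2}}_{op}\le1,\qquad\norm{H^{-1/2}N(G_k)}_{op}\le s^{-1/2}.
\end{equation}

We approximate $e$ by a vector in the sum of the ranges of $N(G)$ and $N(G')$, correcting the error with each matrix in turn. Set
$$U=I-N\bar N^{-1},\qquad\xi_0=e,\qquad\xi_k=U(G_k)\,\xi_{k-1}.$$
Then $\norm{U}_{op}\le4$ and $\xi_{k-1}-\xi_k=N(G_k)\bar N^{-1}\xi_{k-1}$. By \eqref{eq:Hbounds},
\begin{equation}\label{eq:range}
\abs{H^{-1/2}(e-\xi_k)}\le\frac{3}{\sqrt s}\sum_{j<k}4^j\le\frac{4^k}{\sqrt s}.
\end{equation}
Furthermore $\E U(G)=0$ and, since $N^2\le N$,
\begin{equation}\label{eq:half}
\E\,U(G)^TU(G)=\bar N^{-1}\,\E[N(G)^2]\,\bar N^{-1}-I\le\bar N^{-1}-I\le(1+o(1))I .
\end{equation}
This is where the value $1/2$ is used.

\begin{lemma}\label{lem:orth}
For fixed $0\le j<k$, we have $\E\ip{\xi_j,\xi_k}\to0$ and $\limsup\E\abs{\xi_k}^2\le1$.
\end{lemma}
\begin{proof}
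Let $C$ be a deterministic positive semi-definite matrix whose norm stays bounded along the sequence. For $0\le j\le k$ and $k\ge1$,
$$\E\ip{\xi_j,C\xi_k}=\ip[\big]{e,\ \E\big[U(G_1)^T\cdots U(G_j)^T\,C\,U(G_k)\cdots U(G_1)\big]e}.$$
The maps $U$, $U^T$, $CU$ and $U^TCU$ are $(\Lambda,\beta)$-regular, with $\Lambda$ bounded and $\beta\to0$.

Suppose first that $j=0$, or that $j$ and $k$ have different parities. Viewing $CU(G_k)$ as one factor, we have a product of centered factors that alternate between $G$ and $G'$. It tends to $0$ in expectation by Proposition \ref{prop:free}.

Suppose now that $j\ge1$ and that $j$ and $k$ have the same parity. Let $C'=\E\,U(G)^TCU(G)$, and write $U^TCU=C'+F$. The term containing $F(G_k)$ is again an alternating product of centered factors. Hence
$$\E\ip{\xi_j,C\xi_k}=\E\ip{\xi_{j-1},C'\xi_{k-1}}+o(1),$$
and $0\le C'\le(1+o(1))\norm{C}_{op}I$ by \eqref{eq:half}. Starting from $C=I$ and iterating gives both claims.
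\end{proof}

Let $\xi=\frac1m\sum_{k=1}^m\xi_k$. By Lemma \ref{lem:orth}, $\limsup\E\abs{\xi}^2\le1/m$. By \eqref{eq:Hbounds} and \eqref{eq:range}, $\abs{H^{-1/2}e}\le4^m/\sqrt s+\abs{\xi}$. Lemma \ref{lem:twopoint}, applied to $Z$, now yields
$$\limsup\norm{K}_{op}\le2\limsup\E\abs{H^{-1/2}e}^2\le4\left(\frac{16^m}{s}+\frac1m\right).$$
Letting $s\to\infty$ and then $m\to\infty$ shows that $\norm{K}_{op}\to0$. \qed

\subsection*{Proof of (ii)}

By scaling, we may take $\eta=1$. Define $\omega\in(0,\frac12]$ by $\lambda=\omega/(1+\omega)$. Since $\delta<\frac12$, we can fix $p_0\in(\frac12,1-\delta)$. We can then fix $\gamma>1$ and $b\ge2$, depending only on $\delta$, such that
\begin{equation}\label{eq:param}
2\gamma+\frac{4}{b^2}\le\frac{1}{1-p_0}.
\end{equation}
We say that a random vector $X$, of any dimension, has \emph{type $(\sigma,p)$} if:
\begin{enumerate}[(a)]
\item it has a density $e^{-\varphi}$ such that $\varphi(x)-\frac\omega2\abs{x}^2-\frac\omega2x_1^2$ is convex;
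\item its law is invariant under a change of signs of some coordinates, including the first, and $\E X_1^2=\sigma^2$;
\item $\E\,\Cov(X\mid X+G)\le pI$, where $G$ is an independent standard Gaussian vector.
\end{enumerate}
A real standard Gaussian variable has type $(1,p_0)$. The next lemma increases $\sigma$ and leaves $p$ almost unchanged.

\begin{lemma}\label{lem:step}
Suppose there is a vector of type $(\sigma,p)$, with $\sigma\ge1$ and $p_0\le p<1$. Then there is a vector of type $(\sigma',p')$ with
$$\sigma'^2\ge\gamma\sigma^2(1-C\gamma\omega\sigma^2),\qquad p'=p\,e^{2\gamma\omega\sigma^2},$$
where $C$ is a universal constant.
\end{lemma}
\begin{proof}
Take an integer $\ell\ge\gamma b^2/\omega^2$ and define $\alpha>0$ by $\ell\alpha^2\sigma^2=\gamma$, so that $b\alpha\le\omega$. Let $X^1,\dots,X^\ell,Y^1,\dots,Y^\ell$ be independent copies of the given vector. Let $\zeta$ be independent of them, with density $\frac b2e^{-b\abs{u}}$. Put
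$$S=\alpha\sum_{i=1}^\ell X^i_1Y^i_1+\zeta,\qquad\tau^2=\E S^2=\gamma\sigma^2+\frac{2}{b^2}\le2\gamma\sigma^2 .$$
Let $\nu$ be the law of $(S,X^1,\dots,Y^\ell)$, and let $\nu'$ be the probability measure proportional to $e^{-\omega S^2}\nu$. We show that $\nu'$ has the required type. By Jensen's inequality,
\begin{equation}\label{eq:density}
d\nu'/d\nu\le e^{\omega\tau^2}.
\end{equation}

(a) Up to a constant, the potential of $\nu$ is $\sum_i(\varphi(x^i)+\varphi(y^i))+b\,\abs{u-\alpha\sum_ix_1^iy_1^i}$. The function
$$\frac\omega2\sum_i\big((x^i_1)^2+(y^i_1)^2\big)+b\,\abs[\Big]{u-\alpha\sum_ix_1^iy_1^i}$$
is the maximum of two quadratic functions, which are convex because $b\alpha\le\omega$. So the potential of $\nu$ remains convex after subtracting $\frac\omega2\sum_i(\abs{x^i}^2+\abs{y^i}^2)$. The factor $e^{-\omega S^2}$ supplies the convexity required in the new first coordinate.

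(b) Changing the sign of $S$, and applying the given symmetry to every $X^i$, preserves $\nu$ and $\nu'$. As $\nu$ is log-concave, Borell's lemma gives $\E_\nu S^4\le C_0\tau^4$ with $C_0$ universal. Thus
$$\sigma'^2\ge\E_\nu[S^2e^{-\omega S^2}]\ge\tau^2-C_0\omega\tau^4\ge\gamma\sigma^2(1-4C_0\gamma\omega\sigma^2).$$

(c) We observe the whole vector with independent standard Gaussian noise added to each coordinate. The conditional expectation minimizes the mean square error in every direction. By \eqref{eq:density}, it is therefore enough to find an estimator whose error has second moment matrix at most $pI$ under $\nu$.

Let $\hat X^i$ be the conditional expectation of $X^i$ given its own noisy observation, and define $\hat Y^i$ likewise. The errors of these blocks are independent and centered, with covariance at most $pI$. Let $v=\E(X^i_1-\hat X^i_1)^2\le p$. Then $\E X^i_1\hat X^i_1=\E(\hat X^i_1)^2=\sigma^2-v$, and so
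$$\E\big(X^i_1Y^i_1-\hat X^i_1\hat Y^i_1\big)^2=\sigma^4-(\sigma^2-v)^2\le2\sigma^2p .$$
Let $\Delta=S-\alpha\sum_i\hat X^i_1\hat Y^i_1$. It is a sum of independent centered terms. By \eqref{eq:param} and $p\ge p_0>\frac12$,
$$\E\Delta^2\le2\gamma p+\frac{2}{b^2}\le\frac{p}{1-p}.$$
Let $S+g$ be the noisy observation of $S$, and set $\hat S=p(S+g)+(1-p)\alpha\sum_i\hat X^i_1\hat Y^i_1$. Then $S-\hat S=(1-p)\Delta-pg$, whence
$$\E(S-\hat S)^2\le p(1-p)+p^2=p .$$
Finally, $\Delta$ is uncorrelated with $X^i-\hat X^i$, because $Y_1^i$ and $\hat Y_1^i$ are centered and independent of that block. In the same way it is uncorrelated with $Y^i-\hat Y^i$. The second moment matrix of the error is thus block diagonal, and at most $pI$.
\end{proof}

Choose $c_\delta>0$ so small that
$$\gamma(1-C\gamma c_\delta)\ge\sqrt\gamma,\qquad p_0\exp\left(\frac{2\gamma c_\delta}{1-\gamma^{-1/2}}\right)\le1-\delta .$$
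Start from type $(1,p_0)$ and apply Lemma \ref{lem:step} as long as $\omega\sigma^2\le c_\delta$. Each step multiplies $\sigma^2$ by at least $\sqrt\gamma$. The values of $\omega\sigma^2$ at which the lemma is applied therefore sum to at most $c_\delta/(1-\gamma^{-1/2})$, and $p$ never exceeds $1-\delta$. After finitely many steps we reach a vector $X$ of type $(\sigma,1-\delta)$ with $\sigma^2>c_\delta/\omega$.

Let $\mu$ be the law of $X+G$. Its potential is smooth, and the computation \eqref{eq:hessian} gives
$$\nabla^2V(z)=I-\Cov(X\mid X+G=z).$$
By (a) the conditional law is $(1+\omega)$-strongly log-concave, so $\lambda I\le\nabla^2V\le I$. By (c), $\int\nabla^2V\,d\mu\ge\delta I$. Hence $\mu$ is $(1,\delta)$-curved on the whole space, with $P=\nabla^2V$. Its covariance satisfies $\norm{K}_{op}\ge\sigma^2\ge c_\delta/(2\lambda)$. Renaming the constant completes the proof. \qed

\subsection*{Proof of Proposition \ref{prop:KLS}}

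Let $\sigma^2=\norm{K}_{op}$, let $e$ be a corresponding unit eigenvector, and assume that $\mu$ is centered. Let $\mathcal Lf=\Delta f-\ip{\nabla V,\nabla f}$. The image of $C_c^\infty$ under $\mathcal L$ is dense among the centered functions of $L^2(\mu)$, see \cite{CFM}. Choose $f_j\in C_c^\infty$ such that $\mathcal Lf_j\to-\ip{x,e}/\sigma^2$, and put $v_j=\nabla f_j$. Integration by parts, Bochner's formula and the Poincar\'e inequality give, respectively,
$$\E_\mu v_j\to e,\qquad\eta\,\E_\mu\ip{Pv_j,v_j}\le\E_\mu(\mathcal Lf_j)^2\to\sigma^{-2},\qquad\E_\mu\abs{v_j}^2\le c_P(\mu)^2\,\E_\mu(\mathcal Lf_j)^2 .$$
Let $u\in E$ be a unit vector, and write $v_j=Pv_j+(I-P)v_j$. By the Cauchy-Schwarz inequality and \eqref{eq:H},
$$\E_\mu\ip{v_j,u}\le\big(\E_\mu\ip{Pv_j,v_j}\big)^{1/2}+\sqrt{1-\delta}\,\big(\E_\mu\abs{v_j}^2\big)^{1/2}.$$
In the limit, $\sigma\abs{P_Ee}\le\eta^{-1/2}+\sqrt{1-\delta}\,c_P(\mu)$. For a unit vector $u\in E^\perp$ we have $\sigma^2\ip{e,u}=\ip{Ke,u}\le\sigma\norm{Q}_{op}^{1/2}$, so $\sigma\abs{P_{E^\perp}e}\le\norm{Q}_{op}^{1/2}$. Adding the two bounds,
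$$\sigma\le\eta^{-1/2}+\norm{Q}_{op}^{1/2}+\sqrt{1-\delta}\,c_P(\mu).$$
Since $c_P(\mu)\le\Psi\sigma$ by \eqref{eq:KLS}, the proposition follows. \qed

\end{document}
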